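\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{main}{Main Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\age}{\mathcal{A}}

\title[Square-free values in short intervals]{Square-free values, short
intervals and the age of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f$ be a cubic polynomial with no repeated roots and no local obstruction.
For every large $N$, some prime $p\in(N,N+N^{0.525}]$ makes $f(p)$ square-free,
and some integer $n\in(N,N+N^{0.461}]$ makes $f(n)$ square-free.
\end{abstract}
\maketitle

Call an integer {\em square-free} if the square of no prime divides it. Let
$f\in\Z[x]$ have no repeated roots. Write $\varrho(m)$ for the number of roots
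of $f$ in $\Z/m\Z$, and $\varrho^*(m)$ for the number of those that are units.
We expect $f$ to be square-free at a proportion $c_f$ of the integers and at a
proportion $C_f$ of the primes, where
\[
c_f=\prod_{q\text{ prime}}\Big(1-\frac{\varrho(q^2)}{q^2}\Big),\qquad
C_f=\prod_{q\text{ prime}}\Big(1-\frac{\varrho^*(q^2)}{q(q-1)}\Big).
\]
Each product is positive unless one of its factors vanishes.

For cubic $f$ and integer arguments, this goes back to Erd\H{o}s \cite{Er} and
Hooley \cite{Ho}. Erd\H{o}s's question on prime arguments was answered by
Helfgott (\cite{He1}, \cite{He2}). Reuss \cite{Re} then saved a power of $N$ in
the count of large square factors, and a recent preprint of OpenAI \cite{OA}
does the same for quartics.

How long must we wait for the next prime $p$ with $f(p)$ square-free? The power
savings just mentioned allow intervals $(N,N+H]$ with $H=N^{1-\delta}$, for
some $\delta>0$. For $f(n)=n^2+1$, Heath-Brown's error term \cite{HB} allows
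$H=N^{7/12+\epsilon}$. The short-interval results of Nair \cite{Na}, Huxley and
Nair \cite{HN} and Filaseta \cite{Fi} concern higher powers, and do not reach
square-free values of cubics.

We shall see that, for cubics, large square factors are negligible already in
intervals much shorter than $\sqrt N$. The length we need at prime arguments is
then dictated by our knowledge of the primes alone, even under the generalized
Riemann hypothesis (GRH).

For $d=2,3$, let $\theta_d$ be the least positive root of
$\theta^d(1-\theta)=(d/8)^d$, so that
\[
\theta_2=0.2984\dotsc,\qquad \theta_3=0.4607\dotsc,
\]
and let $\theta_4=0.7$.

\begin{main}
Let $d\in\{2,3,4\}$. Let $f\in\Z[x]$ have no repeated roots and no irreducible
factor of degree greater than $d$. Let $\epsilon>0$ and
$N^{\theta_d+\epsilon}\leq H\leq N$.
\begin{enumerate}
\item[(a)] For some $\delta>0$ depending on $f$ and $\epsilon$,
\[|\{N<n\leq N+H: f(n)\text{ is square-free}\}|=c_fH+O(H^{1-\delta}).\]
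\item[(b)] If also $H\geq N^{7/12+\epsilon}$, then
\[|\{N<p\leq N+H: f(p)\text{ is square-free}\}|=(C_f+o(1))\frac{H}{\log N}.\]
Under GRH, $7/12$ may be replaced by $1/2$.
\item[(c)] If $d\leq3$, $C_f>0$ and $N$ is large, then $f(p)$ is square-free
for $\gg N^{0.525}/\log N$ primes $p\in(N,N+N^{0.525}]$.
\end{enumerate}
\end{main}

Everything rests on the following bound, in which we set $\theta_1=1/4$.

\begin{prop}
Let $f$ be irreducible of degree $d\leq4$. For every $h>\theta_d$ close enough
to $\theta_d$, there is a $\delta>0$ such that only $O(N^{h-\delta})$ integers
$n\in(N,N+N^h]$ have $q^2\mid f(n)$ for some prime $q>N^h$.
\end{prop}

Let me say where the tools come from. We factor $f(n)$ in a number field and
apply the real determinant method of Bombieri and Pila \cite{BP}, as is done in
\cite{HB}, \cite{Re} and \cite{OA}. Our monomials are of the kind that Boneh,
Durfee and Howgrave-Graham \cite{BDH} use to factor a single integer. The use
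of Yomdin--Gromov charts in point counting is due to Pila and Wilkie \cite{PW}.
The passage from Hilbert functions to the Brunn--Minkowski inequality is
Okounkov's, as developed by Kaveh and Khovanskii \cite{KK}.

The usual procedure finds an auxiliary hypersurface and starts afresh on it,
losing something at each drop in dimension. We shall instead arrange all the
subvarieties that arise into a tree, and estimate one determinant for the whole
tree.

\medskip
{\em From large squares to the theorem.}
Assume the Proposition. A large prime cannot divide the values of two distinct
irreducible factors of $f$ at the same integer. Cutting $(N,N+H]$ into shorter
intervals, we thus find a $\delta>0$ such that
\begin{equation}\label{eq:tail}
|\{N<n\leq N+H:\ q^2\mid f(n)\text{ for a prime }q>HN^{-\delta}\}|
\ll HN^{-\delta}.
\end{equation}

For (a), use $\mu^2(f(n))=\sum_{e^2\mid f(n)}\mu(e)$. For square-free $e$ we
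have $\varrho(e^2)\leq e^{o(1)}$, so the terms with $e\leq N^{\delta/2}$ give
$c_fH$ with a power saving. A larger square-free $e$ has either a prime factor
greater than $HN^{-\delta}$ or a divisor in $(N^{\delta/2},HN^{-\delta/2}]$. By
(\ref{eq:tail}) and the divisor bound, such $e$ contribute
$O(HN^{-\delta/2+o(1)})$.

Now let $z$ be a large constant and $M=\prod_{q\leq z}q^2$. By (\ref{eq:tail})
and the trivial bound $O(H/q^2+1)$ for each $q$, only $O(H/\log^2N)$ values of
$f$ are divisible by $q^2$ for some $q>\log^2N$. By Brun--Titchmarsh, each
reduced class modulo $M$ contains $O(H/(z\phi(M)\log N))$ primes $p$ in our
interval such that $q^2\mid f(p)$ for some $z<q\leq\log^2N$. The implied
constant does not depend on $z$.

Part (b) follows on letting $z\to\infty$, since each reduced class modulo $M$
contains $\sim H/(\phi(M)\log N)$ primes in $(N,N+H]$ when
$H\geq N^{7/12+\epsilon}$ (see \cite{PPS}), or when $H\geq N^{1/2+\epsilon}$
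under GRH. For (c), choose a reduced class modulo $M$ on which no $q^2$ with
$q\leq z$ divides $f$. For $H=N^{0.525}$ and $N$ large, it contains at least
$cH/(\phi(M)\log N)$ primes in $(N,N+H]$, with $c>0$ absolute. This is the
theorem of Baker, Harman and Pintz \cite{BHP} in its form for progressions
\cite[Thm.\ 10.8]{Ha}. It remains only to take $z$ large.

\medskip
{\em Large squares as points on a variety.}
From now on $f$ and $h$ are as in the Proposition, $N$ is a large integer, and
\[t=h/d,\qquad \sigma=1-h.\]
Note that $(8t)^d\sigma>1$. Every other numerical inequality that we need will
be strict, and we shall check it at $h=\theta_d$.

Let $\omega$ be a root of $f$ and $K=\Q(\omega)$. Subscripts $1,\dotsc,d$
denote conjugates. Let $n$ and $q$ be as in the Proposition. Then
$\mathfrak q^2$ divides $n-\omega$ for a prime ideal $\mathfrak q$ of norm $q$.
By Minkowski's theorem, $\mathfrak q$ contains an $\alpha\neq0$ with all
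$|\alpha_i|\ll q^{1/d}$. Hence $|\alpha_i|\asymp q^{1/d}$, and
$(\alpha)\mathfrak q^{-1}$ has bounded norm. Thus
\[n-\omega=\alpha^2\beta,\]
where $\beta\in K$ has bounded denominator. At the cost of a factor $\log N$,
we may assume that $|\alpha_i|\asymp X$ for one power of two $X$.

Choose one point $P=(\alpha,n)$ for each $n$, and call the set of these points
$\mathcal P$. It lies on the $(d+1)$-dimensional variety
\[Y=\{(\alpha_1,\dotsc,\alpha_d,x):\alpha_1\dotsb\alpha_d\neq0\},\]
on which $\beta_i=(x-\omega_i)/\alpha_i^2$ is a regular function. We give $Y$
the $\Q$-structure defined by $x$ and the coordinates of $\alpha$ in an
integral basis. The points of $\mathcal P$ are then rational, and the Galois
group permutes the indices transitively. In the coordinates
\[\xi=\alpha/X,\qquad y=(x-N)/N,\]
the set $\mathcal P$ lies in $\Omega\times[-N^{-\sigma},N^{-\sigma}]$. Here
$\Omega\subset K\otimes\R$ is a fixed compact semialgebraic set on which the
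norm does not vanish.

A {\em pair of weights} is a pair of positive rationals $(a,b)$ with $2a+b=1$.
We give $\alpha_i$, $\beta_i$, $x$ the weights $a$, $b$, $1$, and let $V_j$ be
the space of functions spanned by the monomials of weight at most $j$. Unless we
say otherwise, we use the {\em standard} weights $(1/4,1/2)$. At the very end we
shall need {\em fitted} weights. Given $\eta>0$, these are chosen from a finite
set depending only on $\eta$, in such a way that
\begin{equation}\label{eq:fit}
X\ll N^{(1+\eta)a},\qquad N/X^2\ll N^{(1+\eta)b}.
\end{equation}

\medskip
{\em Subvarieties with hardly any points.}
By a {\em variety} we now mean a geometrically irreducible closed subvariety of
$Y$ defined over $\Q$. For a curve, let $A$ be the degree of the polar divisor
of $(\alpha_1,\dotsc,\alpha_d)$ on its smooth projective model, and let $B$ be
that of $(\beta_1,\dotsc,\beta_d)$. Call a variety {\em sparse} if $x$ is
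constant on it, or if some $\prod\alpha_i^{u_i}$ with
$u\in\Z^d\setminus\{0\}$ is constant on it, or if it is a curve with
$\min(A,B)\leq1$. Subvarieties of sparse varieties are sparse.

\begin{lem}\label{lem:sparse}
A sparse variety of bounded degree contains $O(N^\epsilon)$ points of
$\mathcal P$, for every $\epsilon>0$.
\end{lem}
\begin{proof}
If $x$ is constant there is at most one point. Suppose $\prod\alpha_i^{u_i}$ is
constant. Each prime of the splitting field above $q$ divides exactly one
$\alpha_i$, and each $i$ occurs. Hence the constant determines $q$, and $q$
leaves $O(1)$ choices for $n$. This covers $A=0$.

Suppose $B=0$ and $d\geq2$. Then $\beta$ is constant, and the two numbers
$\alpha_1\sqrt{\beta_1}\pm\alpha_2\sqrt{\beta_2}$ have product
$\omega_2-\omega_1$. They have bounded denominators and lie in one field of
bounded degree, so there are $O(1)$ possibilities for the ideals they generate.
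Such a field has $(\log N)^{O(1)}$ units of height $N^{O(1)}$, and the two
numbers determine $x$. If $B=0$ and $d=1$, then $A=1$.

Suppose finally that $A=1$ or $B=1$. Clear the bounded denominator of $\beta$.
Some integer coordinate $z$ of $\alpha$ or $\beta$ generates the function field
of the curve. Thus $x$ and all the coordinates are rational functions of $z$ of
bounded degree. Unless there are only $O(1)$ points, interpolation shows that
these functions have height $N^{O(1)}$. If one of them has a non-constant
denominator, then at each of our points that denominator divides a non-zero
resultant. This leaves $O(N^\epsilon)$ values of $z$.

Otherwise they are all polynomials, with a common denominator of size
$N^{O(1)}$. For a prime $\ell$, the set of $z\in\overline{\Q}_\ell$ at which
they are all integral is a union of $O(1)$ discs. So the integers $z$ at which
they are integral make up $O(N^\epsilon)$ arithmetic progressions. Parametrize
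one progression by $\Z$. Our polynomials become integer-valued, and so their
derivatives have bounded denominators. The identity
$x'=\alpha(2\alpha'\beta+\alpha\beta')$ shows that, at a point of $\mathcal P$,
either $x'=0$ or $|x'|\gg q>N^h$. Only $O(1)$ integers satisfy one of these
conditions together with $N<x\leq N+N^h$.
\end{proof}

\medskip
{\em How small can a degree be?}
Let $Z$ be a non-sparse variety of dimension $r$. On a sufficiently blown-up
smooth projective model of $Z$ over $\Qb$, put
\[
L=\sum_E\max_i\Big(0,\,-\frac{\ord_E\alpha_i}{a},\,
-\frac{\ord_E\beta_i}{b}\Big)\cdot E,\qquad \deg_{a,b}Z=L^r,
\]
where $E$ runs over prime divisors. For the standard weights we write $\deg Z$.
If $M$, $M/a$ and $M/b$ are positive integers, then $V_M$ embeds $Z$ with
hyperplane class $ML$. In particular, $L$ is nef and
$\dim V_j|_Z\sim L^rj^r/r!$. A generic projection of the embedded variety is a
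hypersurface of the same degree, and counting monomials on it gives
\begin{equation}\label{eq:hilb}
(r!\dim V_j|_Z)^{1/r}\geq\Delta^{1/r}j-O(1)
\qquad\text{if }\deg_{a,b}Z\geq\Delta.
\end{equation}
The implied constant depends on $\Delta$, $a$ and $b$, but not on $Z$.

For a set $I$ of $r$ indices, consider the ring
\[\mathcal R_I=\Qb[x,\alpha_l,\beta_l:l\in I]/
(\alpha_l^2\beta_l-x+\omega_l:l\in I).\]
Each $\alpha_l$ is prime in $\mathcal R_I$, and inverting them all gives
$\Qb[x,\alpha_l^{\pm1}]$. So $\mathcal R_I$ is factorial. A basis adapted to
the weights is given by
\begin{equation}\label{eq:basis}
(x-N)^j\prod_{l\in I}\alpha_l^{i_l}\beta_l^{v_l},\qquad
\text{with }i_l\leq1\text{ whenever }v_l\geq1.
\end{equation}
The $l$th factor is determined by $u_l=i_l-2v_l\in\Z$. It has weight $au_l$ if
$u_l\geq0$, and weight $b|u_l|/2+O(1)$ otherwise. Since $1/a+2/b=1/(ab)$, the
number of basis elements of weight at most $j$ is
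\[\frac{j^{r+1}}{(r+1)!\,(ab)^r}+O(j^r).\]
Taking all $d$ indices, we get $\deg Y=8^d$. The associated graded ring embeds
in $\Qb[x,\alpha_l^{\pm1}]$, so weights add under multiplication. Hence an
irreducible $\Phi\in\mathcal R_I$ defines a hypersurface of degree
$\wt(\Phi)/(ab)^r$.

Suppose that $Z$ projects onto such a hypersurface with finite degree $e$.
Define $L_I$ as we defined $L$, using only the indices in $I$. Both divisors are
nef and $L-L_I$ is effective. Therefore
\begin{equation}\label{eq:proj}
\deg_{a,b}Z\geq\frac{e\wt(\Phi)}{(ab)^r}+(L-L_I)\cdot L_I^{r-1}.
\end{equation}
We call the last term the {\em excess}. Write $k/4$ for the standard weight of
$\Phi$. For the standard weights, the first term is then $2\cdot8^{r-1}ek$.

Call $Z$ a {\em cylinder} if it is a union of lines $\alpha=\text{constant}$.
If it is not a cylinder, we can choose $I$ so that the $\alpha_l$, $l\in I$,
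are algebraically independent on $Z$. We call such an $I$ a {\em base}. For a
base we have $k\geq2$. If $k\leq3$, then
\begin{equation}\label{eq:small}
\Phi=\sum_{l\in I}\ell_l(\alpha)\beta_l+F(\alpha),\qquad
\deg\ell_l\leq k-2,\quad\deg F\leq k,
\end{equation}
where the $\ell_l$ are not all zero.

For $d\in\{2,3\}$, call a non-cylinder $Z$ {\em exceptional} in the following
two cases.
\begin{enumerate}
\item[(E1)] We have $r=d$ and $k\leq3$.
\item[(E2)] We have $d=3$ and $r=2$, and the $\alpha_i$ satisfy a homogeneous
linear relation on $Z$. Moreover, for each $j$, the equation in the other two
indices has the form (\ref{eq:small}), with the $\ell_l$ homogeneous linear
and with $F$ divisible by the square of the linear form $\alpha_j$.
\end{enumerate}

\begin{lem}\label{lem:deg}
Let $Z\neq Y$ be a non-sparse variety of dimension $r$.
\begin{enumerate}
\item[(i)] If $Z$ is a cylinder, then $\deg Z\geq2\cdot8^{r-1}$. If moreover
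$r=2$, then $\deg Z\geq8d$.
\item[(ii)] Let $Z$ be a non-cylinder. If $d\leq3$ and $Z$ is not exceptional,
then $(\deg Z)^{1/r}\geq8$. In every case,
$(\deg Z)^{1/r}\geq(4\cdot8^{d-1})^{1/d}$.
\item[(iii)] For any weights, $\deg_{a,b}Z\geq6$ if $Z$ is a curve, and
$\deg_{a,b}Z\geq40$ if $d=3$ and $Z$ is a surface that is not a cylinder.
\end{enumerate}
\end{lem}
\begin{proof}
A non-sparse curve has $A,B\geq2$. Hence $\deg Z\geq4A\geq8$, and
$\deg_{a,b}Z\geq\max(A/a,B/b)\geq2A+B\geq6$. The case $r=d$ of (ii) and the
first bound in (i) are immediate from (\ref{eq:proj}).

Let $Z$ be a cylinder with $r=2$. If $ek\geq2$ for some pair $I$, then
$\deg Z\geq32$. Otherwise all the $\alpha_j$ are linear polynomials in
$\alpha_1$, and their zeros are distinct because $Z$ is not sparse. For
$j\notin I$, the function $\beta_j$ has a double pole along the line
$\alpha_j=0$, on which $L_I$ has degree $2$. So the excess is at least
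$8(d-2)$. This proves (i).

There remain the non-cylinders with $2\leq r<d$. Consider a base $I$ with
$ek\leq3$. Then $e=1$, and (\ref{eq:small}) gives, for every index $j$,
\[
x-\omega_j=-\frac{T_j}{S},\qquad
S=\sum_{l\in I}\frac{\ell_l}{\alpha_l^2},\qquad
T_j=\sum_{l\in I}(\omega_j-\omega_l)\frac{\ell_l}{\alpha_l^2}+F.
\]
So $Z$ is birational to the affine space with coordinates $\alpha_l$, $l\in I$.
If this holds for every base, then the irreducible relation between $\alpha_j$
and these coordinates is multilinear, that is, of degree at most $1$ in each
variable.

Call an irreducible hypersurface in this affine space {\em interior} if it is
not a coordinate hyperplane. We use two sources of excess.
\begin{enumerate}
\item[(X1)] Suppose $\alpha_l\nmid\ell_l$. Along $E=\{\alpha_l=0\}$, the
function $x-\omega_l$ vanishes at least doubly, and no $\beta_i$ with $i\in I$
has a pole. The other coordinates give $L_I^{r-1}\cdot E\geq(ab)^{1-r}$. If
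some $\alpha_j$ with $j\notin I$ has a zero or a pole along $E$, the excess is
therefore at least $\min(1/a,2/b)(ab)^{1-r}$. For the standard weights, this is
$4\cdot8^{r-1}$.
\item[(X2)] Let $r=2$, and let $E$ be an interior curve that is not a pole of
$x$. Then $L_I\cdot E\geq4$, and $L_I\cdot E\geq8$ if $x=\omega_j$ on $E$ with
$j\notin I$. So the standard excess is at least $16$ if $\alpha_j$ has a pole
along $E$. The same holds if $\alpha_j$ vanishes along $E$ while $x-\omega_j$
does not vanish doubly.
\end{enumerate}

{\em The case $d=4$.} It is enough to show that $\deg Z\geq6\cdot8^{r-1}$. We
may thus assume that $ek=2$ for every base. Fix a base $I$. The $\ell_l$ are
constants; say $1\in I$ and $\ell_1\neq0$.

We claim that $x-\omega_j$ cannot vanish doubly along an interior zero $g=0$ of
$\alpha_j$. If it did, $g^2$ would divide $T_j$. So $g$ would divide
$\alpha_1^3\,\partial T_j/\partial\alpha_1=c+\alpha_1^3\lambda$, where $c\neq0$
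and $\deg\lambda\leq1$. If $\lambda$ involves a variable other than $\alpha_1$,
this polynomial is irreducible and is not multilinear. Hence $g=\alpha_1-c'$.
But then $g^2\mid T_j$ forces $\Phi$ to involve only $\alpha_1$ and $\beta_1$.
By conjugation every $\alpha_i$ is then algebraic over $\Qb(x)$, contradicting
$r\geq2$.

By (X1), we may assume that the other $\alpha_i$ are units along $\alpha_1=0$.
Conjugate this divisor so that the index $1$ goes to some $j\notin I$. We get a
valuation at which $\alpha_j$ vanishes, $x-\omega_j$ vanishes doubly, and the
other $\alpha_i$ are units whose residues have transcendence degree $r-1$. By
the claim, its centre in our affine space is not a hypersurface. Hence $r=2$,
and the centre is a point off the axes at which the fourth coordinate
$\alpha_{j'}$ is indeterminate. An interior zero and an interior pole of
$\alpha_{j'}$ pass through this point. At most one of them is a pole of $x$,
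because $S=0$ is smooth off the axes. The claim and (X2) now give
$\deg Z\geq48$.

{\em The case $d=3$, $r=2$.} All pairs are conjugate, and so all are bases.
Take $I=\{1,2\}$. We have $\wt(\Phi)\geq k\min(a,b/2)$, $ab^2\leq2/27$ and
$a^2b\leq1/27$. So the first term in (\ref{eq:proj}) is at least $27ek/2$.
This proves (iii) when $ek\geq3$, and there is nothing left to prove when
$ek\geq4$.

Let $ek\leq3$. Write the multilinear relation between the $\alpha_i$ as
$\alpha_3=g/\tilde g$. By cyclic symmetry, if the relation contains one monomial
of a given degree, it contains all the multilinear monomials of that degree.

Suppose first that $\alpha_l\nmid\ell_l$ for some $l$, say $l=1$. If (X1)
applies, it gives both (ii) and (iii). If it does not, apply the cycle
$1\mapsto3$, $2\mapsto1$ to the axis $\alpha_1=0$. We obtain an interior curve
$g_1=0$ on which $\alpha_1$ is not constant, with $g_1\mid g$ and
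$g_1^2\mid T_3$. The restriction of $\alpha_1^2T_3$ to $\alpha_1=0$ is a
non-zero polynomial of degree at most $1$. Hence $g_1(0,\alpha_2)$ is a
monomial.

This monomial is not a constant. Otherwise $g_1=0$ would have a branch with
$\alpha_1\to0$ and $\alpha_2\asymp1/\alpha_1$. On that branch the term
$\ell_1/\alpha_1^2$ contributes a pole of order at least $3$ to
$\partial T_3/\partial\alpha_1$, and the other terms contribute poles of order
at most $2$. The derivative could then not vanish.

Thus we may take $g_1=\alpha_2+c\alpha_1+c'\alpha_1\alpha_2$ with $c\neq0$. The
lowest homogeneous part of $T_3$ is divisible by $(\alpha_2+c\alpha_1)^2$, and
no non-zero combination of $\alpha_1^{-2}$ and $\alpha_2^{-2}$ is. So the
$\ell_l$ are homogeneous linear and $k=3$. The interior poles of $x$ are then
lines through the origin. Since $g$ has linear terms, $\tilde g(0,0)\neq0$. If
$\tilde g$ is not constant, (X2) gives $\deg Z\geq64$. If it is constant, the
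relation is homogeneous linear, and $\alpha_3^2$ divides each homogeneous part
of $T_3$. This is (E2).

Suppose instead that $\ell_l=c_l\alpha_l$ for $l=1,2$, so that $k=3$. As $\Phi$
is irreducible, $x-\omega_l$ vanishes at most simply along $\alpha_l=0$. It does
vanish there if $c_l\neq0$. An interior zero of $\alpha_3$ is the axis
$\alpha_3=0$ for another base, so $x-\omega_3$ does not vanish doubly along it.
By (X2), we are done unless every interior zero or pole of $\alpha_3$ is a pole
of $x$. Since $\alpha_3$ is not a monomial, this forces $c_1c_2\neq0$ and makes
the relation a trinomial. So $\alpha_3$ is a constant multiple of
\[c_1\alpha_2+c_2\alpha_1\qquad\text{or}\qquad
\alpha_1\alpha_2/(c_1\alpha_2+c_2\alpha_1).\]
On the axis $\alpha_3=0$ for the base $\{2,3\}$ we then have $x=\infty$ or
$x=\omega_1$, respectively. But $x=\omega_3$ there by conjugation. This is a
contradiction.
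\end{proof}

\medskip
{\em A tree of subvarieties.}
We choose constants in the following order: first $\kappa<1$ close to $1$,
$\eta$ small and an integer $m$ large, and then a large integer $D$. Constants
in $\ll$ may depend on all of these. Error terms written $O(n)$ below will
{\em not} depend on $D$.

Assume, for a contradiction, that $|\mathcal P|>N^{\kappa h+\epsilon}$ for a
fixed $\epsilon>0$ and some large $N$. Ruling this out proves the Proposition.

Let $\mathcal F$ be the space of polynomials in $\xi$, $y$ and
$1/(\xi_1\dotsb\xi_d)$ of degree at most some constant. We take the constant so
large that $\mathcal F$ contains $V_D$ for both the standard and the fitted
weights. A subset of a variety $Z$ is {\em dense} if every function in
$\mathcal F$ that vanishes on it vanishes on $Z$.

We need the Yomdin--Gromov lemma \cite[Thm.\ 1]{BN}. For any $k_0$, a
semialgebraic subset of the unit cube of dimension at most $\rho$ is the union
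of the images of $O(1)$ semialgebraic maps on $(0,1)^\rho$ whose derivatives up
to order $k_0$ are $O(1)$. The implied constants and the complexity of the maps
depend only on $k_0$, the ambient dimension and the complexity of the set. We
take $k_0$ large in terms of our constants.

Let $R\subset\Omega\times[-1,1]$ be semialgebraic, of bounded complexity and of
dimension at most $\rho$. Choose points $Q_j\in R$ at which the determinant of a
basis of $\mathcal F|_R$ is at least half its supremum. By Cramer's rule, there
is a real basis $(\varphi_i)$ with
\begin{equation}\label{eq:auer}
\varphi_i(Q_j)=\delta_{ij},\qquad\sup_R|\varphi_i|\leq2.
\end{equation}
Apply the Yomdin--Gromov lemma to the graph of $(\varphi_i)$. We cover $R$ by
$O(1)$ charts $\psi:(0,1)^\rho\to R$ such that
\begin{equation}\label{eq:chart}
\|\varphi\circ\psi\|_{C^{k_0}}\ll\sup_R|\varphi|
\qquad\text{for all }\varphi\in\mathcal F.
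\end{equation}
Cut each chart into cubes of side $N^{-\kappa h/(m\rho)}$, and call their images
the {\em cells} of $R$. There are $O(N^{\kappa h/m})$ of them.

A {\em tree} has nodes of depths $0,1,\dotsc,m$, with $O(1)$ nodes of depth $0$.
Each node consists of a variety $Z$, a semialgebraic {\em region} $R$ in the
real points of $Z$, and a subset of $\mathcal P\cap R$. All degrees and
complexities are bounded. Let $r=\dim Z$.
\begin{itemize}
\item If $Z$ is a cylinder, then $R=R'\times[-N^{-\sigma},N^{-\sigma}]$. Its
cells are the cells of $R'$, formed with $\rho=r-1$, times the same interval.
\item If $Z$ is not a cylinder, its cells are formed with $\rho=r$. We require
that no point of the node lie on a line $\alpha=\text{constant}$ contained in
$Z$. Its descendants are then not cylinders either.
\end{itemize}
(When $\rho=0$ we do not subdivide.) The points of a node are partitioned among
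its children, with $O(1)$ children for each cell. A child has a variety
$Z'\subseteq Z$, and its region is the part of its cell that lies on $Z'$.

We always have $\rho\leq d$. Applying (\ref{eq:chart}) to the coordinates of
$\xi$ minus constants, we see that
\begin{equation}\label{eq:diam}
\text{a region at depth $i$ has diameter }\ll N^{-\kappa ti/m}\text{ in }\xi.
\end{equation}
The {\em type} of a node records its dimension, whether it is a cylinder, and
whether it is exceptional.

\begin{lem}\label{lem:tree}
There is a non-empty tree in which no variety is sparse, nodes of equal depth
have equal type, and the points of every node are dense in its variety.
\end{lem}
\begin{proof}
Start with the tree obtained by repeated subdivision, in which every variety is
$Y$. Suppose in general that we have a tree carrying $\gg|\mathcal P|$ points.
It has $O(N^{\kappa h})$ nodes. By Lemma \ref{lem:sparse} we may discard the
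points in sparse nodes. Losing a constant factor, we may then assume that the
type depends only on the depth. Let $r_0,\dotsc,r_m$ be the dimensions.

Now prune. As long as the surviving points of some node are not dense, delete
that node and those points. If anything is left at the end, we are done.

Otherwise there is a depth $i$ such that $\gg|\mathcal P|$ points were deleted
at nodes of depth $i$. In each such node, these points lie on a proper closed
subset of bounded degree. That subset can be replaced by $O(1)$ varieties of
smaller dimension than $r_i$, as follows. Split it into components. Intersect
any component not defined over $\Q$ with a conjugate. From any non-cylinder,
split off the union of the lines $\alpha=\text{constant}$ that it contains.
Repeat these steps until they stop.

Keep only these points, use the smaller varieties at depth $i$, and rebuild the
tree below depth $i$ by subdivision. The sequence $(r_0,\dotsc,r_m)$ decreases
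lexicographically in the next round. So the process ends after $O(1)$ rounds,
and all degrees and complexities stay bounded.
\end{proof}

\medskip
{\em The age of a point.}
Fix either pair of weights. Take a finite list of points in which the points of
each node under consideration are consecutive. Say that $P$ is {\em born} at
time $\tau(P)$, the least integer $j\geq0$ such that some function in $V_j$
vanishes at all earlier points but not at $P$. The points with $\tau(P)\leq D$
are the {\em rows}, and the {\em age} of a row is $D-\tau(P)$. The number of
rows born by time $j\leq D$ is the rank of $V_j$ on the list.

A node cannot contain old rows unless it contains many rows. This is what lets
subvarieties contribute to a determinant taken on a larger variety.

\begin{lem}\label{lem:age}
Suppose that the points of a node are dense in a variety $Z$ of dimension $r$,
with $\deg_{a,b}Z\geq\Delta$. If the node contains $n$ rows, of total age
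$\age$, then
\[\Delta^{1/r}\age\leq\frac{(r!)^{1/r}}{r+1}\,n^{1+1/r}+O(n).\]
\end{lem}
\begin{proof}
Let $U_j$ be the restriction to $Z$ of the space of functions in $V_j$ that
vanish at all points preceding the node. By density, $\dim U_j$ is the number of
rows of the node born by time $j\leq D$. Clearly $U_D\supseteq U_jV_{D-j}$.

Choose local coordinates from $V_1$ at a smooth point of $Z$. To a
finite-dimensional space of functions, attach the set of lexicographically
least exponents in the Taylor series of its non-zero elements. This set has as
many elements as the space has dimensions. Let $\Sigma$ and $\Sigma'$ be the
sets attached to $U_j\neq0$ and to $V_{D-j-r}|_Z$. The set attached to $U_D$
contains $\Sigma+\Sigma'+\{0,1\}^r$. Apply the Brunn--Minkowski inequality to
$\Sigma+[0,1)^r$ and $\Sigma'+[0,1)^r$, and use (\ref{eq:hilb}). We get
\[(r!\,n)^{1/r}\geq(r!\dim U_j)^{1/r}+\Delta^{1/r}(D-j)-O(1).\]
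This also holds, trivially, when $D-j<r$.

Hence $\Delta^{1/r}$ times the age of the $i$th oldest row is at most
$(r!\,n)^{1/r}-(r!\,i)^{1/r}+O(1)$. Now sum over $i\leq n$.
\end{proof}

Recall the basic estimate of the determinant method. Evaluate $n$ functions of
bounded $C^{k_0}$ norm at $n$ points of a box with sides
$N^{-s_1},\dotsc,N^{-s_r}$. By Taylor expansion, the determinant is
$\ll N^{-G}$, where $G$ is the sum of the $n$ smallest values of $\sum s_ij_i$
over $j\in\Z_{\geq0}^r$. Counting lattice points in a simplex, we get
\begin{equation}\label{eq:G}
G\geq\frac r{r+1}(r!\,\Pi)^{1/r}n^{1+1/r}-O(n),
\qquad\Pi=s_1\dotsb s_r.
\end{equation}
For the rows of a node, Lemma \ref{lem:age} turns this into
\begin{equation}\label{eq:gain}
G\geq r(\Delta\Pi)^{1/r}\age-O(n).
\end{equation}
The right side is linear in the ages. It can therefore be summed over nodes,
however unevenly the rows are shared among them.

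\medskip
{\em Climbing the tree.}
From here on, $n$ and $\age$ are the number and the total age of all the rows in
our list. Choose $n$ functions in $V_D$ as columns. Let $\mathcal M_i$ be the
supremum of the absolute value of their determinant, as each row is allowed to
move within the region of its node of depth $i$.

We make one adjustment. For cylinders of depth $i$, we use the region
$R'\times[-Y_i,Y_i]$. Here $Y_i=N^{-\sigma}$ for the deepest cylinders, and
$Y_{i-1}=N^{\kappa\sigma/m}Y_i$ above them. In this way the shortness of our
interval is used a little at a time.

Regions grow as we go up, so $\mathcal M_i\leq\mathcal M_{i-1}$. For all but at
most $d$ values of $i$, the dimension $r$ is the same at depths $i-1$ and $i$.
For such $i$, let $\Delta$ be a lower bound for the degrees at depth $i$. We
claim that
\begin{equation}\label{eq:step}
\mathcal M_i\ll N^{-\kappa w_i\age/m+O(n)}\mathcal M_{i-1},\qquad
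w_i=\begin{cases}
r\big(\Delta(\frac h{r-1})^{r-1}\sigma\big)^{1/r}&\text{for cylinders,}\\[3pt]
h\Delta^{1/r}&\text{otherwise.}
\end{cases}
\end{equation}

To see this, fix all the rows but those of one node, and let $R$ be the region
of its parent. The determinant is an alternating function $\Theta$ of the
remaining rows $P_1,P_2,\dotsc$. With $\varphi_i$ and $Q_j$ chosen for $R$ as in
(\ref{eq:auer}), we have
\[\Theta(P_1,P_2,\dotsc)=\sum_{j_1<j_2<\dotsb}
\Theta(Q_{j_1},Q_{j_2},\dotsc)\det(\varphi_{j_\mu}(P_\nu))_{\mu,\nu}.\]

For a non-cylinder, the $P_\nu$ lie in one cell. By (\ref{eq:chart}), we may
apply (\ref{eq:gain}) to each determinant on the right, with every $s_j$ equal
to $\kappa h/(mr)$.

For a cylinder, write each $\varphi_j$ as a polynomial in $y/Y_{i-1}$. Its
coefficients are bounded on $R'$, and so (\ref{eq:chart}) applies to them. We
may then use (\ref{eq:gain}) with $r-1$ exponents equal to $\kappa h/(m(r-1))$
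and one equal to $\kappa\sigma/m$.

Doing this for each node of depth $i$ in turn gives (\ref{eq:step}).

\medskip
{\em The determinant at the top.}
Take the tree of Lemma \ref{lem:tree}. If there are exceptional nodes, let
$\phi m$ be their greatest depth. Assume for now that there are none, or that
$\phi\leq1/10$.

An element $\gamma\in K^*$ acts on $Y$ by
$(\alpha,\beta,x)\mapsto(\gamma\alpha,\gamma^{-2}\beta,x)$. This action
preserves $V_j$, degrees and density. Since $K^*$ is Zariski dense in the torus,
there is a fixed finite set $\Gamma\subset K^*$ on which the characters
occurring in $V_D$ are linearly independent.

Take a node of depth $0$, and list the $\Gamma$-translates of its points, with
their translated subtrees. A function in $V_D$ that vanishes on this list
vanishes on every translate of the node's variety $Z$. So each of its character
components vanishes on $Z$. Each component is a Laurent monomial in $\alpha$
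times a polynomial in $x$, and $x$ is not constant on $Z$. Hence the function is
zero.

It follows that exactly $\dim V_j$ rows are born by time $j\leq D$. Therefore
\[\sum_{\text{rows}}\tau(P)=(d+1)\age+O(n),\qquad
\age=\frac{Dn}{d+2}+O(n).\]
Take as columns the basis (\ref{eq:basis}) of $V_D$. The determinant is
non-zero, and its square is a rational number with bounded denominator. So
$\mathcal M_m\gg1$.

On the regions of depth $0$, a column of standard weight $w$ is
\[\ll N^w\,(X/N^{1/4})^{u_1+\dotsb+u_d}\,Y_0^{\,j}.\]
Summed over all columns, $w$ gives $\sum\tau(P)+O(n)$, and $j$ gives
$\sum_{i\geq1}\dim V_{D-i}=\age$. The sum of $u_1+\dotsb+u_d$ is $O(n)$, because
$w=j+\frac14\sum|u_l|+O(1)$ is symmetric under $u\mapsto-u$ up to a bounded
error. Thus
\[\mathcal M_0\ll N^{(d+1)\age+O(n)}Y_0^{\age}.\]

Each depth $i\geq1$ occupied by non-cylinders leaves a factor
$N^{-\kappa\sigma/m}$ unused in $Y_0$. Accordingly, put $w_i'=w_i$ for cylinders
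and $w_i'=w_i+\sigma$ otherwise. If the average of the $w_i'$ exceeds $d+1$ by a
fixed amount, then (\ref{eq:step}) contradicts $\mathcal M_m\gg1$ once $\kappa$
is close to $1$ and $m$, $D$, $N$ are large.

For $Y$ itself,
\[w_i'=(d+1)\big((8t)^d\sigma\big)^{1/(d+1)}>d+1.\]
For the other varieties, Lemma \ref{lem:deg} gives the following lower bounds
for $w_i'$.
\[
\begin{array}{l|cccc}
 & d=1&d=2&d=3&d=4\\ \hline
\text{cylinder, }r=2&&3.6&4.8&5.1\\
\text{cylinder, }r=3&&&4.6&5.02\\
\text{cylinder, }r=4&&&&5.6\\
\text{non-cylinder, not exceptional}&2.7&3.08&4.22&5.008\\
\text{exceptional}&&2.38&3.46&
\end{array}
\]
Every entry outside the last line exceeds $d+1$. If there are exceptional nodes
and $\phi\leq1/10$, then at least nine tenths of the depths belong to the fourth
line. The average is then at least $3.01$ for $d=2$ and $4.14$ for $d=3$. In
every case we have our contradiction.

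\medskip
{\em Starting from an exceptional variety.}
We are left with $d\in\{2,3\}$ and $\phi>1/10$. An exceptional variety has small
degree, but it also has a simple equation, and this keeps it from being very
singular. We can therefore put it at the top in place of $Y$.

Take one node of depth $\phi m$, with variety $Z$ of dimension $r$. List only
its points, and use the fitted weights. Put $\Delta=\deg_{a,b}Z$. Exceptional
varieties form a bounded family, so $\dim V_j|_Z=\Delta j^r/r!+O(j^{r-1})$
uniformly. Hence
\[\sum_{\text{rows}}\tau(P)=r\age+O(n),\qquad \age=\frac{Dn}{r+1}+O(n).\]
As columns, take monomials in the rational coordinates of $\alpha$ and $\beta$
that give nested bases of the spaces $V_j|_Z$. Once more $\mathcal M_m\gg1$.

Below our node there are only non-cylinders of dimension less than $d$. For
these, Lemma \ref{lem:deg}(iii) allows us to take $w_i=6h$ in (\ref{eq:step}).
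It remains to bound $\mathcal M_{\phi m}$.

Divide each $\alpha_i$ by its value at one point of the node, and write the
result as $1+z_i$. By (\ref{eq:diam}), the region of the node lies in
\[|z_i|\ll N^{-s},\qquad|y|\leq N^{-\sigma},\qquad\text{where }s=\kappa\phi t.\]
In case (E2), relabel so that $\alpha_3$ has the largest coefficient in the
rescaled linear relation. Then $z_3$ is a bounded linear function of $z_1$ and
$z_2$. In either case, divide each column by its natural size. The columns
become bounded analytic functions of $(z_1,\dotsc,z_r,y)$ on a fixed polydisc.
By (\ref{eq:fit}), the product of the sizes is
$\ll N^{(1+\eta)\sum\tau(P)}$.

Rescale $\Phi$ so that the largest coefficient of the $\ell_l$ and $F$ has
absolute value $1$. Give $z^\mu y^j$ the {\em order} $s|\mu|+\sigma j$. Suppose
that $\Phi$ has a Taylor coefficient $\gg1$ at a monomial of order at most $v$,
where $v$ is itself the order of a monomial. We claim that the normalized
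determinant then obeys (\ref{eq:G}), and hence (\ref{eq:gain}), with
\begin{equation}\label{eq:Pi}
\Pi=s^r\sigma/v.
\end{equation}

Let $J(\nu)$ be the number of monomials of order less than $\nu$. On power
series truncated at order $\nu$, multiplication by $\Phi$ has rank at least
$J(\nu-v)$. By compactness, that many of its singular values are $\gg1$. At a
point of our region, the vector of the $J(\nu)$ monomials is annihilated by the
transpose of this map up to $O(N^{-\nu})$. So it lies within $O(N^{-\nu})$ of a
fixed subspace of dimension
\[J(\nu)-J(\nu-v)=\frac{v\,\nu^r}{r!\,s^r\sigma}+O(1+\nu^{r-1}).\]
(The left side counts the monomials not divisible by a given monomial of order
$v$.) All but that many singular values of our normalized matrix are therefore
$O(N^{-\nu})$. Multiplying the singular values together proves the claim.

It is thus enough to show, with a fixed margin, that
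\begin{equation}\label{eq:last}
r(\Delta s^r\sigma/v)^{1/r}+6h(1-\phi)>r.
\end{equation}
By continuity, we may set $\kappa=1$ and $h=\theta_d$ in checking this.

To find $v$ it suffices, again by compactness, to examine the possible limits of
$\Phi$ as $N\to\infty$. They are non-zero and have the form $(1+y)S+F$, where
$S=\sum\ell_l/\alpha_l^2$ and $\alpha_l=1+z_l$. Suppose that $S+F$ always
vanishes to order at most $\mu$ at $z=0$. Then we may take $v=\mu s$, and
(\ref{eq:last}) becomes
\begin{equation}\label{eq:last2}
rQ^{1/r}\phi^{1-1/r}+6h(1-\phi)>r,\qquad Q=\Delta t^{r-1}\sigma/\mu.
\end{equation}
The left side is concave in $\phi$. It exceeds $r$ at $\phi=1/10$ whenever
$Q\geq0.97$. So (\ref{eq:last2}) holds on all of $[1/10,1]$ if $Q>1$.

Consider (E2). The limit is a sum of three parts, homogeneous in $\alpha$ of
degrees $-1$, $2$ and $3$:
\[S+F=\frac{U}{\alpha_1^2\alpha_2^2}+c\,\alpha_3^2+\alpha_3^2\,U'.\]
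Here $U$ is a binary cubic form, $U'$ is a linear form, and $\alpha_3=1$ at
$z=0$. Along the line $\alpha_1=\alpha_2$, those parts that are non-zero vanish
to orders at most $3$, $0$ and $1$, respectively. A non-zero combination of $j$
distinct powers of the radial variable vanishes to order less than $j$ at $1$.
Hence we may take $\mu=3$. By Lemma \ref{lem:deg}(iii),
$Q\geq40t\sigma/3>1.1$.

Consider (E1). For the equation of $Z$, let $\lambda=\max\deg\ell_l\leq1$ and
$\pi=\max(\lambda,\deg F)\leq3$. Then $\wt(\Phi)=\max(b+\lambda a,\pi a)$. If
$\ell_l\neq0$ in the limit, then $\partial_l^{\pi+1}(S+F)$ is a non-zero
polynomial of degree at most $\lambda$ divided by a power of $\alpha_l$. If all
the $\ell_l$ vanish, the limit is a polynomial of degree at most $\pi$. So we
may take $\mu=\pi+\lambda+1$. Since $ab\leq1/8$ and $(8t)^d\sigma\geq1$,
\[Q\geq\frac{1}{8t\mu}\cdot\frac{\wt(\Phi)}{ab}.\]
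Here $8t<1.195$ for $d=2$, and $8t<1.229$ for $d=3$. There are three cases.
\begin{itemize}
\item If $\lambda=0$, then
$\wt(\Phi)/(ab)=\wt(\Phi)(1/a+2/b)\geq\pi+2$. Hence $Q\geq5/(32t)>1$.
\item If $\lambda=1$ and $\pi\leq2$, then $\mu\leq4$ and
$\wt(\Phi)/(ab)\geq1/a+1/b\geq3+2\sqrt2$. Hence $Q>1$.
\item If $\lambda=1$ and $\pi=3$, then $\mu=5$ and $\wt(\Phi)\geq3/4$. Hence
$Q\geq6/(40t)$, which exceeds $1$ when $d=2$.
\end{itemize}

Only the case $d=3$, $\lambda=1$, $\pi=3$ is left. There $Q>0.976$, which gives
(\ref{eq:last2}) for $1/10\leq\phi\leq9/10$. For larger $\phi$ we look at the
terms in $y$.

Suppose that $S+F$ vanishes to order $5$. The vanishing of the derivatives
$\partial_l^3\partial_i$ with $i\neq l$ shows that
$S=\sum_l(c_l/\alpha_l+c_l'/\alpha_l^2)$. The vanishing of $\partial_l^4$ gives
$c_l=-5c_l'$. Therefore $\partial_lS=3c_l'$ at $z=0$, and this is non-zero for
some $l$. So every limit contains either a monomial $yz_l$ or a monomial in $z$
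of degree at most $4$. Since $4s\leq\sigma+s$, we may take $v=\sigma+s<0.693$.
We also have $\Delta t^3\sigma\geq\wt(\Phi)\geq3/4$. The left side of
(\ref{eq:last}) is then at least
\[3\phi\,(0.75/0.693)^{1/3}+6h(1-\phi)>3.07\,\phi+2.76\,(1-\phi),\]
which exceeds $3.03$ for $\phi\geq9/10$.

We have reached a contradiction in every case. Hence
$|\mathcal P|\ll N^{\kappa h+\epsilon}$. This proves the Proposition, and with
it the Main Theorem.

\medskip
{\em What is left open.}
One expects the Main Theorem to hold for every degree and every
$H\geq N^\epsilon$. I cannot prove this. The determinant on $Y$ requires
$h^d(1-h)>(d/8)^d$. For $d=2$ and $d=3$ we have reached exactly this threshold.
For $d=4$ the threshold is $0.6501\dotsc$, and our bounds for the degrees of
subvarieties stop short of it. For $d\geq5$ the inequality has no solution in
$(0,1)$.

\end{document}
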